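# A short proof that 0.34 is a generic Margulis number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shalen proved that all but finitely many closed orientable hyperbolic 3-manifolds with a given trace field admit $0.34$ as a Margulis number. We give a short proof, which shows that the hypothesis on the trace field is unnecessary and that $0.34$ can be replaced by any number below $\frac12\log 2=0.3465\ldots$. The proof consists of two volume estimates, one argument on a tree, and a limit. It includes an elementary proof of the $\log 3$ theorem.

## 1. Introduction

A *Kleinian group* will mean a discrete **torsion-free** subgroup of $G=\mathrm{PSL}_2(\mathbb C)$. A number $\mu>0$ is a *Margulis number* for the manifold $\mathbb H^3/\Gamma$ if any two elements of $\Gamma$ that move the same point of $\mathbb H^3$ by less than $\mu$ commute. The main theorem of [S1] is the following.

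**Theorem A (Shalen).** *Let $K$ be a number field. Up to isometry, all but finitely many closed orientable hyperbolic 3-manifolds with trace field $K$ admit $0.34$ as a Margulis number.*

### Previous results

The proof in [S1] has many ingredients. On the algebraic side it uses congruence quotients, Dickson's classification of subgroups of $\mathrm{PSL}_2(\mathbb F_q)$, the Siegel–Mahler theorem, and a finiteness theorem of Long–Reid type for character curves. On the geometric side it uses incompressible surfaces, Patterson–Sullivan measures, and the $\log 3$ theorem in a form that depends on the tameness and density theorems.

Later work gives a second route. Manifolds that do not admit a given $\mu<\log 3$ as a Margulis number have bounded volume [S3], and only finitely many manifolds have bounded volume and bounded trace field degree [Je]. This yields Theorem A for every $\mu<\log 3$, but it rests on Jeon's adaptation of Habegger's bounded height theorem.

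Without an arithmetic hypothesis, the best constants I know of in the literature are:

- $0.104$ for all orientable hyperbolic 3-manifolds (Meyerhoff [M]);
- $0.286$ for Haken manifolds, and $0.292$ for non-closed manifolds and those with positive first Betti number (Culler–Shalen [CS3]);
- $0.29$ for all but finitely many manifolds (Shalen [S2], made effective by Futer–Purcell–Schleimer [FPS]).

### What is new

Throughout, fix a point $P\in\mathbb H^3$ and a number
$$0<\mu<\tfrac12\log 2 .$$
Write $|g|=d(P,gP)$, so that $|g^{-1}|=|g|$ and $|gh|\le |g|+|h|$. Call $(x,y)\in G^2$ a *small pair* if $x$ and $y$ generate a non-abelian Kleinian group and $|x|,|y|\le\mu$.

**Theorem 1.**

(a) *There are only finitely many small pairs up to conjugacy in $G$.*

(b) *Up to isometry, all but finitely many complete orientable hyperbolic 3-manifolds admit $\mu$ as a Margulis number.*

Part (b) with $\mu=0.34$ contains Theorem A, with a single finite set of exceptions for all fields $K$. It also improves the generic constant $0.29$ of [S2]. The other main result of [S1], Theorem B, follows in a few lines (§6).

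The proof uses no Diophantine geometry, finite group theory, Patterson–Sullivan theory, tameness or density. There are two new steps. One is a direct proof of the $\log 3$ theorem (Lemma 2(b)), which I have not found in the literature. The other is the argument that small pairs cannot be deformed (Proposition 5 and §5). Converting actions on trees into displacement bounds is an idea of [CS3] and [S1], and passing to an algebraic limit follows [S2].

## 2. Classical facts

We use the following facts. None of them concerns trace fields or Margulis numbers.

**(F1)** Elementary Kleinian groups are abelian. In particular, a Kleinian group that preserves a set of one or two points of the sphere at infinity is abelian. Two non-trivial elements of a Kleinian group commute exactly when they have the same fixed points on the sphere. Hence a non-abelian Kleinian group has trivial centre. Also, if elements $u,v$ of a Kleinian group do not commute, then neither do $u^2,v^2$, nor $u,v^{-1}uv$.

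**(F2)** (Jørgensen [Jø].) If $g,h$ generate a non-abelian Kleinian group, then
$$|\operatorname{tr}^2g-4|+|\operatorname{tr}[g,h]-2|\ge1 .$$

**(F3)** (Jaco–Shalen [JS, Theorem VI.4.1]; see [S3, Proposition 3.14] for this form.) Two non-commuting elements of a Kleinian group either freely generate a free group or generate a lattice in $G$. This is classical 3-manifold topology and does not depend on tameness.

**(F4)** (Fricke; see [CS1, §1].) For every word $w$ in two letters there is a polynomial $f_w$ such that
$$\operatorname{tr}w(X,Y)=f_w(\operatorname{tr}X,\operatorname{tr}Y,\operatorname{tr}XY)\qquad\text{for all }X,Y\in \mathrm{SL}_2(\mathbb C).$$
If $X$ and $Y$ have no common eigenvector, these three traces determine $(X,Y)$ up to conjugacy.

**(F5)** ([Se, §§I.6, II.1].) An automorphism of a tree without inversions either fixes a vertex or is *hyperbolic*. In the first case it fixes the midpoint of the segment from any point to its image. In the second it translates a unique line, its *axis*.

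Let $F$ be a field with a discrete valuation, valuation ring $\mathcal O$ and completion $\hat F$. Then $\mathrm{PSL}_2(F)$ acts without inversions on a tree $T_F$. The vertex stabilizers are the $\mathrm{PGL}_2(F)$-conjugates of $\mathrm{PSL}_2(\mathcal O)$, and the set of ends is $\mathbb P^1(\hat F)$. In particular, an element fixing a vertex has trace in $\mathcal O$. Two hyperbolic elements with the same axis are simultaneously diagonalizable over $\hat F$, so they commute.

## 3. Two volume estimates

Part (a) below is the packing argument of [SW] and [CS3, §5]. Part (b) is the $\log 3$ theorem of Culler and Shalen [CS2], in the general form of [ACCS] and [ACS, Theorem 4.1]. Like Culler and Shalen we use the paradoxical decomposition of a free group, but we apply it to $\mathbb H^3$ itself.

**Lemma 2.** *Let $u,v$ be elements of a Kleinian group.*

(a) *If $u,v$ freely generate a free semigroup, then $\max(|u|,|v|)\ge\frac12\log2$.*

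(b) *If $u,v$ freely generate a free group, then*
$$\frac1{1+e^{|u|}}+\frac1{1+e^{|v|}}\le\frac12 .$$

*Proof.* (a) Put $m=\max(|u|,|v|)$. Choose $\varepsilon>0$ so that the translates of the $\varepsilon$-ball about $P$ are disjoint. The positive words of length $n$ give $2^n$ such translates inside the ball of radius $nm+\varepsilon$ about $P$. That ball has volume $O(e^{2nm})$, so $2\le e^{2m}$.

(b) Choose a Borel set $\Delta\subset\mathbb H^3$ that meets each orbit of $\langle u,v\rangle$ exactly once. For $s\in\{u^{\pm1},v^{\pm1}\}$, let $Z_s$ be the union of the sets $h\Delta$ over all reduced words $h$ beginning with $s$. These four sets are disjoint, and $z\notin Z_s$ implies $s^{-1}z\in Z_{s^{-1}}$. So if $B$ is the ball of radius $R$ about $P$, then
$$B\cap sB\ \subset\ (B\cap Z_s)\ \cup\ s\,(B\cap Z_{s^{-1}}).$$
Taking volumes for $s=u$ and $s=v$ and adding gives
$$\operatorname{vol}(B\cap uB)+\operatorname{vol}(B\cap vB)\le\operatorname{vol}B. \tag{1}$$

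Let $\Pi$ be the perpendicular bisector of the segment $[P,sP]$. The set $B\cap sB$ consists of the part of $B$ beyond $\Pi$ together with its mirror image in $\Pi$. By the formula for the angle of parallelism, a ray from $P$ at angle $\theta$ to $[P,sP]$ crosses $\Pi$ exactly when $\cos\theta>\tanh(|s|/2)$. The proportion of such directions in the unit sphere is
$$\frac{1-\tanh(|s|/2)}2=\frac1{1+e^{|s|}} .$$
A ray that crosses $\Pi$ stays beyond it, and the radial volume element $\sinh^2r\,dr$ has infinite total mass. Integrating in polar coordinates and using dominated convergence, we get
$$\lim_{R\to\infty}\frac{\operatorname{vol}(B\cap sB)}{\operatorname{vol}B}=\frac2{1+e^{|s|}} .$$
Now divide (1) by $\operatorname{vol}B$ and let $R\to\infty$. ∎

**Corollary 3.** *Let $(x,y)$ be a small pair and $\Gamma=\langle x,y\rangle$. Let $u,v\in\Gamma$ be non-commuting elements of word length at most $2$ and $4$ respectively. Then $u,v$ do not freely generate a free group, and $\langle u,v\rangle$ is a lattice. In particular, $\Gamma$ is a lattice and $\langle u,v\rangle$ has finite index in $\Gamma$.*

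*Proof.* We have $|u|<\log2$ and $|v|<\log 4$, while $\frac13+\frac15>\frac12$. Apply Lemma 2(b) and then (F3). ∎

## 4. Small pairs acting on trees

We first recall two standard ping-pong arguments; see [CM] for (a) and [BH] for (b).

**Lemma 4.** *Let $u,v$ be hyperbolic automorphisms of a tree $T$, with axes $A,A'$.*

(a) *If $A\cap A'$ is empty or shorter than both translation lengths, then $u,v$ freely generate a free group.*

(b) *If $A\ne A'$, then for some choice of signs $u^{\pm1},v^{\pm1}$ freely generate a free semigroup.*

*Proof.* Let $\pi,\pi'$ be the nearest-point projections to $A,A'$. They commute with $u$ and $v$ respectively.

(a) Put
$$U=\{z:\pi(z)\notin\pi(A')\},\qquad V=\{z:\pi'(z)\notin\pi'(A)\}.$$
These sets are non-empty. They are disjoint, because the path from a point of $U$ to $A'$ passes through $A$. The set $\pi(A')$ is either a point or $A\cap A'$, so every non-zero power of $u$ moves it off itself. Hence $u^kV\subset U$ for all $k\neq0$, and likewise $v^kU\subset V$. The ping-pong lemma applies.

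(b) By (a) we may assume that the interval $A\cap A'$ is non-empty. Let $o$ be one of its endpoints. At $o$ there is an edge of $A$ not in $A'$, and an edge of $A'$ not in $A$. Let $U$ and $V$ be the components of $T\setminus\{o\}$ that these edges enter. After inverting $u$ or $v$ if necessary, $uo\in U$ and $vo\in V$.

Now $U=\pi^{-1}(A\cap U)$ and $\pi(V)=\{o\}$, so $u$ maps $U\cup V\cup\{o\}$ into $U$. Likewise $v$ maps this set into $V$. Thus the image of $o$ under a positive word determines whether the word is empty and, if it is not, its first letter. By cancellation and induction, distinct positive words give distinct automorphisms. ∎

**Proposition 5.** *Let $(x,y)$ be a small pair, and embed the abstract group $\Gamma=\langle x,y\rangle$ in $\mathrm{PSL}_2(F)$, where $F$ is any field with a discrete valuation. Then each of $x,y$ fixes a vertex of $T_F$.*

*Proof.* By symmetry it suffices to treat $x$. Suppose that $x$ is hyperbolic, with axis $A$ and translation length $\ell$. Every finite-index subgroup of $\Gamma$ contains a non-trivial power of $x$, so it fixes no point of $T_F$. Corollary 3 therefore gives:

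> $(*)$ Two non-commuting elements of $\Gamma$ of word length at most $2$ and $4$ have no common fixed point in $T_F$.

If $y$ were hyperbolic, its axis would differ from $A$ by (F5). Lemmas 4(b) and 2(a) would then give $\mu\ge\frac12\log2$. So $y$ fixes a vertex.

By (F1) and Corollary 3, $x$ and $y^{-1}xy$ do not freely generate a free group. So by Lemma 4(a), the intersection of their axes,
$$I=A\cap y^{-1}A,$$
has length at least $\ell$. For $z\in I$, the midpoint of $[z,yz]$ lies on $A$ and is fixed by $y$, so it lies in $I$.

Identify $A$ with $\mathbb R$ so that this fixed point is $0$ and $x(s)=s+\ell$. Then $I$ contains an interval $[-t,\ell-t]$ with $0\le t\le\ell$. Replacing $x$ by $x^{-1}$ and reversing the coordinate if necessary, we may assume $t\le\ell/2$. Then
$$-t,\quad t,\quad \ell-t\quad\text{all lie in } I .$$
Since $y$ maps $I$ isometrically into $A$ and fixes $0$, there are two cases.

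- **$y(s)=s$ on $I$.** Then $y$ fixes both $-t$ and $x(-t)=\ell-t$. So $y$ and $x^{-1}yx$ both fix $-t$.
- **$y(s)=-s$ on $I$.** Then $y$ interchanges $t$ and $-t$, while $xy$ interchanges $t$ and $\ell-t$. So $y^2$ and $(xy)^2$ both fix $t$.

In each case the two elements do not commute, by (F1). This contradicts $(*)$. ∎

## 5. Proof of Theorem 1

### Part (a)

Suppose that $(x_n,y_n)$ is an infinite sequence of pairwise non-conjugate small pairs. Choose lifts $X_n,Y_n\in\mathrm{SL}_2(\mathbb C)$. By (F1) and (F4), the triples
$$(a_n,b_n,c_n)=(\operatorname{tr}X_n,\ \operatorname{tr}Y_n,\ \operatorname{tr}X_nY_n)$$
are distinct. After passing to a subsequence, each of the three coordinate sequences is either constant or has pairwise distinct terms. Since $\{g\in G:|g|\le\mu\}$ is compact, we may also assume that $(x_n,y_n)$ converges to a pair $(x,y)$. Put $\Gamma=\langle x,y\rangle$.

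**Step 1: $(x,y)$ is a small pair.** This is the argument of Jørgensen and Klein [JK]. Choose an open neighbourhood $W$ of $1$ in $G$ such that the inequality in (F2) fails whenever $g\in W$ and $|h|\le\mu$. An element of $W\cap\langle x_n,y_n\rangle$ then commutes with $x_n$ and $y_n$, so it is trivial by (F1).

Let $w$ be a word with $w(x,y)\in W$. For all large $n$ we have $w(x_n,y_n)\in W$, so $w(x_n,y_n)=1$. In the limit, $w(x,y)=1$. Thus $\Gamma$ is discrete. Together with continuity, this also shows that for each word $w$ and all sufficiently large $n$,
$$w(x,y)=1\iff w(x_n,y_n)=1. \tag{2}$$
The groups $\langle x_n,y_n\rangle$ are torsion-free and non-abelian, so by (2) the same holds for $\Gamma$. Clearly $|x|,|y|\le\mu$.

**Step 2: $(a_n)$ and $(b_n)$ are constant.** As in [CS1], a varying trace produces a valuation. Let $\mathbb C^\omega$ be the field of complex sequences modulo a non-principal ultrafilter. The sequences $(X_n)$ and $(Y_n)$ define matrices $X,Y\in\mathrm{SL}_2(\mathbb C^\omega)$. Let $F$ be the subfield generated by their entries. By (2), the assignment $x\mapsto\pm X$, $y\mapsto\pm Y$ embeds $\Gamma$ in $\mathrm{PSL}_2(F)$.

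Suppose that the $a_n$ are distinct. A non-zero polynomial vanishes at only finitely many of them, so $t_1=\operatorname{tr}X$ is transcendental over $\mathbb Q$. Extend it to a transcendence basis $t_1,\dots,t_d$ of $F$. The valuation $-\deg_{t_1}$ on $\mathbb Q(t_1,\dots,t_d)$ extends to a discrete valuation of the finite extension $F$.

For this valuation $\operatorname{tr}X\notin\mathcal O$, so $x$ fixes no vertex of $T_F$. This contradicts Proposition 5. Hence $a_n=a$ is constant, and likewise $b_n=b$. It follows that the $c_n$ are distinct.

**Step 3: the contradiction.** By Corollary 3, $x$ and $y$ satisfy a non-trivial relation $w$. Both have infinite order, so after conjugating $w$ we may write
$$w(x,y)=x^{k_1}y^{l_1}\cdots x^{k_r}y^{l_r},$$
with $r\ge1$ and all exponents non-zero. By (2), $f_w(a,b,c_n)=\pm2$ for all large $n$. So the polynomial $f_w(a,b,z)^2-4$ vanishes identically in $z$. By (F4), $w(x_1,y')$ therefore has trace $\pm2$ for *every* conjugate $y'$ of $y_1$ in $G$.

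Each of $x_1,y_1$ is loxodromic or parabolic. So for each there is a closed round disc in the sphere at infinity that is disjoint from its images under all non-zero powers. Let $D$ be such a disc for $x_1$. Conjugate $y_1$ to an element $y'$ whose disc $D'$ is the closure of the complement of $D$. Then for $k\ne0$,
$$y'^{\,k}D'\subset\operatorname{int}D,\qquad x_1^kD\subset\operatorname{int}D' .$$
So $w(x_1,y')$ maps $D'$ into its own interior. It is therefore loxodromic, and its trace is not $\pm2$. This contradiction proves (a). ∎

### Part (b)

If $\mu$ is not a Margulis number for $\mathbb H^3/\Lambda$, then a conjugate of $\Lambda$ contains a small pair. By (a) and Corollary 3, a conjugate of $\Lambda$ contains one of finitely many fixed lattices $\Gamma$.

It remains to recall that a lattice $\Gamma$ lies in only finitely many Kleinian groups $\Lambda$, a special case of [W]. Volumes of hyperbolic 3-manifolds are bounded below, so $[\Lambda:\Gamma]\le k$ for some $k$ depending only on $\Gamma$. The intersection $\Gamma_0$ of the $\Lambda$-conjugates of $\Gamma$ has index at most $k!$ in the finitely generated group $\Gamma$. This leaves finitely many choices for $\Gamma_0$.

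Finally, $\Lambda/\Gamma_0$ is a subgroup of the finite isometry group of $\mathbb H^3/\Gamma_0$. This leaves finitely many choices for $\Lambda$. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 6. Shalen's Theorem B

**Corollary 6** ([S1, Theorem B]). *There is a natural number $N$ with the following property. Let $\Gamma\le\mathrm{PSL}_2(E)$ be a cocompact Kleinian group, where $E\subset\mathbb C$ is a number field. Fix a non-archimedean valuation of $E$, with ring $\mathcal O$, maximal ideal $\mathfrak m$ and residue characteristic $p$. Let $x,y\in\Gamma$ be non-commuting elements, and suppose that either*

(i) *$x$ lies in no $\mathrm{PGL}_2(E)$-conjugate of $\mathrm{PSL}_2(\mathcal O)$, or*

(ii) *$x\in\mathrm{PSL}_2(\mathcal O)$, $p>N$, and the image of $x$ in $\mathrm{PSL}_2(\mathcal O/\mathfrak m)$ has order $7$.*

*Then $\max(d(Q,xQ),d(Q,yQ))>0.34$ for every $Q\in\mathbb H^3$.*

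*Proof.* Take $\mu=0.34$. By Theorem 1(a), the quantity $\tau=\operatorname{tr}^2(x^7)-4$ takes only finitely many values on small pairs. For each value that is algebraic and non-zero, choose an integer polynomial vanishing at it and having non-zero constant term. Let $N$ bound the absolute values of these constant terms.

If the conclusion fails, then $(x,y)$ is conjugate to a small pair. The valuation is discrete, so Proposition 5 and (F5) exclude (i).

In case (ii) we have $\tau\in\mathfrak m$, and $\tau\ne0$ because $x^7$ is loxodromic. The constant term of the polynomial chosen for $\tau$ then lies in $\mathfrak m$, so it is divisible by $p$. Hence $p\le N$, a contradiction. ∎
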